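\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Optimal $(n,m)$-fold covers of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Borsuk--Ulam theorem, Lusternik--Schnirelmann theorem, multiple covers, Gale's lemma, antipodal coincidences.}
\subjclass[2020]{Primary 55M20; Secondary 52C17, 55M10, 05C15.}

\begin{document}

\begin{abstract}
B\'ar\'any, Fabila-Monroy, and Vogtenhuber studied how many open sets, none containing two antipodal points, are needed to cover the sphere $S^d$ at least $n$ times and its open northern hemisphere at least $m>n$ times. They found the answer for $n=1$, and in general gave bounds that differ by $\lceil d/2\rceil$. We prove that the answer is
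\[
\max\{d+2n,\ \lceil d/2\rceil+n+m\}
\]
for all values of the parameters. We also determine, for every prescribed number of sets, the least possible order of an $n$-fold cover of $S^d$ by such sets. Both constructions use a map from the $d$-ball to $S^d$ that is almost odd on the boundary and factors through a polyhedron of dimension $\lceil d/2\rceil$.
\end{abstract}

\maketitle

\section{Introduction}

The covering form of the Borsuk--Ulam theorem is a basic tool of topological combinatorics \cite{Matousek}. Call a subset of the unit sphere $S^d\subset\rr^{d+1}$ \emph{antipodal-free} if it contains no pair $\{x,-x\}$.

\begin{theorem}[Lusternik and Schnirelmann 1930, Borsuk 1933 \cite{LS,Borsuk}]
Every cover of $S^d$ by antipodal-free open sets has at least $d+2$ members.
\end{theorem}

All our families of sets are finite and indexed, so a set may be repeated. The \emph{multiplicity} of a point is the number of members containing it, and the \emph{order} of the family is the largest multiplicity. A cover is \emph{$n$-fold} if every point has multiplicity at least $n$. Each additional layer of coverage costs only two more sets, because of the following lemma of Gale. It is also the geometric ingredient in B\'ar\'any's proof of Kneser's conjecture \cite{Barany78}.

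\begin{theorem}[Gale 1956 \cite{Gale}]\label{thm:gale}
Let $d,n$ be positive integers. There are $d+2n$ points on $S^d$ such that every open hemisphere contains at least $n$ of them.
\end{theorem}

The open hemispheres centered at these points form an $n$-fold cover, and no smaller family of antipodal-free open sets does so. The situation is less rigid if we ask for extra coverage on only half of the sphere. Write $H^+=\{x\in S^d: x_{d+1}>0\}$ for the open northern hemisphere.

\begin{definition}
Let $d,n,m$ be positive integers with $m>n$. An \emph{$(n,m)$-fold cover} of $S^d$ is an $n$-fold cover in which every point of $H^+$ has multiplicity at least $m$. We denote by $f(d,n,m)$ the least number of antipodal-free open sets that form an $(n,m)$-fold cover of $S^d$.
\end{definition}

These covers were introduced by B\'ar\'any, Fabila-Monroy, and Vogtenhuber.

\begin{theorem}[B\'ar\'any, Fabila-Monroy, and Vogtenhuber 2015 \cite{BFV}]\label{thm:bfv}
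Let $d,n,m$ be positive integers with $m>n$. Then
\[
\lfloor d/2\rfloor+n+m\le f(d,n,m)\le d+n+m .
\]
Moreover, $f(d,1,m)=\max\{d+2,\ \lceil d/2\rceil+1+m\}$ for $d\ge 2$.
\end{theorem}

They also solved the variant in which the closed northern hemisphere must be covered $m$ times, where the answer is $d+2m-1$. For the open hemisphere their work leaves the following problem, on which we know of no later progress.

\begin{problem}\label{prob:bfv}
Determine $f(d,n,m)$ for $n\ge 2$.
\end{problem}

Our first result solves it.

\begin{theorem}\label{thm:main}
Let $d,n,m$ be positive integers with $m>n$. Then
\[
f(d,n,m)=\max\{d+2n,\ \lceil d/2\rceil+n+m\}.
\]
\end{theorem}

In particular, the first $\lfloor d/2\rfloor$ extra layers over $H^+$ are free for every $n$. The $d+2n$ sets that any $n$-fold cover needs can be chosen to provide them.

A closely related question is how small the order of a cover by antipodal-free open sets can be. For ordinary covers of $S^d$ the answer is $\lfloor d/2\rfloor+2$. This goes back to \v{S}\v{c}epin \cite{Scepin} and was applied to local chromatic numbers by Simonyi, Tardos, and Vre\'cica \cite{ST,STV}. Bounds of this kind are now also used in learning theory \cite{CCMY}. On the other hand, by the Tucker--Bacon theorem \cite{Bacon}, a cover with exactly $d+2$ members has order $d+1$. Our second result gives the complete picture for $n$-fold covers.

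\begin{theorem}\label{thm:order}
Let $d,n,N$ be positive integers with $N\ge d+2n$. The least order of an $n$-fold cover of $S^d$ by at most $N$ antipodal-free open sets is
\[
\begin{cases}
n+d, & \text{if } N=d+2n,\\
n+\lfloor d/2\rfloor+1, & \text{if } N>d+2n.
\end{cases}
\]
\end{theorem}

Thus one spare set suffices to reach the smallest order that any number of sets allows.

The proofs rest on a translation between multiplicity and dimension. An open cover with all multiplicities between $n$ and $n+k$ gives a map to a polyhedron of dimension at most $k$. Conversely, any $n$-fold open cover of such a polyhedron can be shrunk until its order is at most $n+k$. The first direction reduces our lower bounds to classical theorems.

The constructions need more. Maps from spheres to polyhedra of about half the dimension that separate antipodal points are well known \cite{Scepin,IJ}. However, separation alone does not say how many sets an $n$-fold cover will require. We therefore build a map through which Gale's configuration can be pulled back. Let $D^d$ be the closed unit ball in $\rr^d$. A \emph{polyhedron} is the underlying space of a finite simplicial complex.

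\begin{theorem}\label{thm:map}
Let $d$ be a positive integer and $\varepsilon>0$. There are a polyhedron $Y$ of dimension at most $\lceil d/2\rceil$ and continuous maps $g:D^d\to Y$ and $h:Y\to S^d$ such that
\[
\|h(g(x))+h(g(-x))\|<\varepsilon\qquad\text{for all }x\in S^{d-1}.
\]
\end{theorem}

Section~\ref{sec:star} illustrates the construction for $d=2$. Section~\ref{sec:prelim} contains the lemmas relating multiplicity and dimension. We prove Theorem~\ref{thm:map} in Section~\ref{sec:map}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorem~\ref{thm:order} in Section~\ref{sec:order}. Section~\ref{sec:remarks} has some closing remarks.

\section{The two-dimensional sphere}\label{sec:star}

For $d=2$ the maps in Theorem~\ref{thm:map} are easy to visualize. This section is only an illustration, and the later proofs do not depend on it.

Take a large odd integer $q$ and remove $q$ equally spaced points from $S^1$. What remains is a union of $q$ short, disjoint open arcs. Since $q$ is odd, the antipode of each removed point is the midpoint of an arc. Let $Y$ be a star with $q$ edges. The map $g$ folds each arc in half onto its own edge, sending the ends of the arc to the center of the star and the midpoint to the leaf. As $Y$ is contractible, $g$ extends to the disk.

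Now let $h$ send each edge at constant speed along a meridian of $S^2$, from the north pole to the south pole. We use the meridian whose longitude is the midpoint of the corresponding arc. If $g(x)$ lies a fraction $t$ of the way along its edge, then $g(-x)$ lies a fraction $1-t$ of the way along an edge of nearly opposite longitude. Hence $h(g(x))$ and $h(g(-x))$ are nearly antipodal.

Pulling back slightly shrunken Gale hemispheres by $h$ gives an $n$-fold cover of $Y$ with $2n+2$ members. Since $Y$ is a graph, we can shrink them further until no point lies in more than $n+1$ of their closures. We transfer this cover by $g$ to the closed southern hemisphere. Each southern point then leaves at least $n+1$ sets available for its antipode, and we obtain an $(n,n+1)$-fold cover.

The arcs have three useful properties: they are small, they have order $1$, and together they contain a point of every antipodal pair. In Section~\ref{sec:map} we find a family with the analogous properties in every dimension.

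\section{Topological preliminaries and notation}\label{sec:prelim}

Given open sets $U_1,\dots,U_N$, we write
\[
A(x)=\{i\in[N]: x\in U_i\}.
\]
If the sets are antipodal-free, then $A(x)\cap A(-x)=\emptyset$. We use the following consequence of compactness twice. Given finitely many closed sets in a compact metric space, their closed $\eta$-neighborhoods form a family of the same order for all sufficiently small $\eta>0$.

The first lemma is a form of the antipodal coincidence theorem of Hopf and \v{S}\v{c}epin \cite{Scepin}; see \cite{EILM} for a recent application and further references. We include a proof of the version we need.

\begin{lemma}\label{lem:hopf}
Let $e\ge1$ and let $Q$ be a finite simplicial complex of dimension at most $k$. Suppose that $g:S^e\to Q$ is continuous and that $g(x)$ and $g(-x)$ lie in disjoint simplices for every $x$. Then $2k>e$.
\end{lemma}

\begin{proof}
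Assume $2k\le e$, and use $\zz_2$ coefficients. Let $Q'\subset Q\times Q$ be the union of the products of pairs of disjoint simplices. Swapping the factors makes $Q'$ a free $\zz_2$-cell complex of dimension at most $e$. Since $S^e$ is $(e-1)$-connected, there is an equivariant map $Q'\to S^e$.

The map $G:S^e\to Q'$ given by $G(x)=(g(x),g(-x))$ is also equivariant. The composition is an odd self-map of $S^e$, so it has odd degree. Therefore $G_*[S^e]\ne0$ in $H_e(Q')$, which forces $e=2k$. Since $Q\times Q$ has no cells of dimension above $e$, this class remains nonzero in $H_e(Q\times Q)$.

By the K\"unneth formula, $H^e(Q\times Q)$ is spanned by classes $\alpha\times\beta$ with $\alpha,\beta\in H^k(Q)$. Each pulls back under $G$ to a product of two elements of $H^k(S^e)$. This group is zero because $0<k<e$. Hence $G_*[S^e]$ pairs to zero with all of $H^e(Q\times Q)$, a contradiction.
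\end{proof}

\begin{lemma}\label{lem:window}
Let $e,n\ge 1$ and $k\ge0$. If $S^e$ has an $n$-fold cover by antipodal-free open sets of order at most $n+k$, then $2k>e$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_N$ be the cover and put $\varphi_i(x)=\dist(x,S^e\setminus U_i)$. Let $Q$ be the simplicial complex whose vertices are the sets $B\subset[N]$ with $n\le|B|\le n+k$, and whose simplices are the chains under inclusion. Then $\dim Q\le k$. For each vertex $B$ define
\[
\lambda_B(x)=\max\Big\{0,\ \min_{i\in B}\varphi_i(x)-\max_{j\notin B}\varphi_j(x)\Big\},
\]
where a maximum over the empty set is $0$.

If $\lambda_B(x)>0$, then $B$ consists of all the indices $i$ for which $\varphi_i(x)$ exceeds some non-negative threshold. So the sets $B$ with $\lambda_B(x)>0$ form a chain of subsets of $A(x)$. The chain is non-empty, as it contains $A(x)$. After normalization, the numbers $\lambda_B(x)$ are therefore the barycentric coordinates of a point $g(x)\in Q$, and $g$ is continuous.

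The vertices of $Q$ are non-empty sets and $A(x)\cap A(-x)=\emptyset$. Thus the chains for $x$ and $-x$ have no common vertex, and Lemma~\ref{lem:hopf} applies.
\end{proof}

The next lemma goes from dimension to multiplicity.

\begin{lemma}\label{lem:shrink}
Let $W_1,\dots,W_N$ be an $n$-fold open cover of a polyhedron $Y$ of dimension at most $k$. There is an $n$-fold open cover $V_1,\dots,V_N$ of $Y$ such that $\overline{V_i}\subset W_i$ for all $i$, and the closures $\overline{V_1},\dots,\overline{V_N}$ have order at most $n+k$.
\end{lemma}

\begin{proof}
Choose continuous functions $\varphi_i:Y\to[0,\infty)$ that are positive exactly on $W_i$. The $n$-th largest of the values $\varphi_i(y)$ is a positive continuous function of $y$, so it is bounded below by some $\delta>0$.

Triangulate $Y$ finely and choose functions $\psi_i$, affine on each simplex, with $|\psi_i-\varphi_i|<\delta/3$. We perturb their values at the vertices so that the following holds. For each simplex and each choice of distinct indices $i_0,\dots,i_{k+1}$, the values of
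\[
(\psi_{i_1}-\psi_{i_0},\dots,\psi_{i_{k+1}}-\psi_{i_0})\in\rr^{k+1}
\]
at the vertices of the simplex are linearly independent. A generic perturbation achieves this, since a simplex has at most $k+1$ vertices. No convex combination of linearly independent vectors is zero, so no $k+2$ of the functions $\psi_i$ agree at any point.

Let $\tau(y)$ be the $n$-th largest of the values $\psi_i(y)$, and consider the closed sets
\[
F_i=\{y\in Y:\psi_i(y)\ge\tau(y)\}.
\]
They form an $n$-fold cover. At any point, at most $n-1$ of the values exceed $\tau$ and at most $k+1$ are equal to it. So the order is at most $n+k$. On $F_i$ we have $\psi_i\ge\tau\ge2\delta/3$, hence $\varphi_i>0$. This shows $F_i\subset W_i$. We take $V_i$ to be the open $\eta$-neighborhood of $F_i$ for a sufficiently small $\eta$.
\end{proof}

Finally, we treat covers with the minimum number of sets. We reduce to $n=1$ with the standard coloring of Kneser graphs, and then use the usual proof of the Tucker--Bacon theorem.

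\begin{lemma}\label{lem:few}
An $n$-fold cover of $S^d$ by antipodal-free open sets has at least $d+2n$ members. If it has exactly $d+2n$, then its order is at least $n+d$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_N$ be the cover. Clearly $N\ge2n$. Put $L=N-2n+2$. For $j<L$, let $P_j$ be the set of points of $U_j$ that lie in at least $n-1$ of the sets $U_{j+1},\dots,U_N$. Let $P_L$ be the set of points that lie in at least $n$ of the $2n-1$ sets $U_L,\dots,U_N$. The sets $P_j$ are open and antipodal-free.

If $A(x)=\{a_1<\dots<a_s\}$, then $x\in P_j$ exactly when $j=\min\{a_i,L\}$ for some $i\le s-n+1$. So $x$ lies in at least one and at most $|A(x)|-n+1$ of the sets $P_j$.

The odd function
\[
\psi_j(x)=\dist(x,S^d\setminus P_j)-\dist(-x,S^d\setminus P_j)
\]
is positive exactly on $P_j$ and negative exactly on $-P_j$. Consequently, at every point some $\psi_j$ is positive and another is negative. If $L\le d+1$, the Borsuk--Ulam theorem gives a point where $\psi_1=\dots=\psi_L$, which is impossible. Therefore $L\ge d+2$, that is, $N\ge d+2n$.

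If $L=d+2$, the same theorem gives a point $x$ where $\psi_1=\dots=\psi_{d+1}$. The common value is not zero, since $\psi_{d+2}$ alone cannot supply both signs. Replacing $x$ by $-x$ if needed, we may assume the common value is positive. Then $|A(x)|-n+1\ge d+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:map}}\label{sec:map}

In this section we put $k=\lceil d/2\rceil$. We first generalize the arcs of Section~\ref{sec:star}. Grouping the color classes of a barycentric subdivision is a standard device in dimension theory; see, e.g., \cite{BB}. We group them in pairs, so that each group spans a graph.

\begin{lemma}\label{lem:half}
For every $\eta>0$ there is a family $O_1,\dots,O_q$ of non-empty open subsets of $S^{d-1}$ such that
\begin{enumerate}
\item each $O_a$ has diameter less than $\eta$,
\item the family has order at most $k$, and
\item for each $x\in S^{d-1}$, at least one of $x,-x$ lies in $O_1\cup\dots\cup O_q$.
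\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find closed sets with these properties, since we can then pass to small open neighborhoods.

Subdivide the boundary of the $d$-dimensional cross-polytope barycentrically, at least once, and project it radially to $S^{d-1}$. After enough subdivisions we obtain a centrally symmetric triangulation whose simplices have diameter less than $\eta/4$. Each vertex is the barycenter of a face of the previous triangulation, and we color it by the dimension of that face. The colors lie in $\{0,\dots,2k-1\}$. Adjacent vertices have different colors, and antipodal vertices have the same color.

For $j=0,\dots,k-1$, let $\Gamma_j$ be the subcomplex spanned by the vertices of colors $2j$ and $2j+1$. It is a centrally symmetric graph, possibly without edges. Let $s_j(x)$ be the sum of the barycentric coordinates of $x$ at the vertices of $\Gamma_j$. Since $\sum_j s_j=1$, the closed symmetric sets
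\[
R_j=\{x\in S^{d-1}: s_j(x)\ge1/k\}
\]
cover $S^{d-1}$. Discarding the other barycentric coordinates and dividing by $s_j(x)$ defines a continuous odd map $\pi_j:R_j\to\Gamma_j$. The points $x$ and $\pi_j(x)$ always lie in a common simplex.

Assign signs $\sigma(v)\in\{-1,1\}$ to the vertices so that $\sigma(-v)=-\sigma(v)$. Define $\theta_j:\Gamma_j\to\rr$ to be $\sigma$ on the vertices. On an edge $uv$, let it interpolate linearly between the values
\[
\sigma(u),\quad-\sigma(u),\quad-\sigma(v),\quad\sigma(v)
\]
at the parameters $0,\frac13,\frac23,1$. This rule does not depend on the orientation of the edge, and $\theta_j$ is continuous and odd.

The set $\{\theta_j\ge0\}$ has finitely many components, all closed. Every edge has an interior point at which $\theta_j$ is negative. Therefore each component $C$ lies in the star of a single vertex of $\Gamma_j$. Every point of $\pi_j^{-1}(C)$ is at distance less than $\eta/2$ from that vertex, so the compact set $\pi_j^{-1}(C)$ has diameter less than $\eta$.

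Take the family of all the non-empty sets $\pi_j^{-1}(C)$. For fixed $j$ they are pairwise disjoint, so the order is at most $k$. Given $x$, choose $j$ with $x\in R_j$. Then $-x\in R_j$ as well, and the odd function $\theta_j\circ\pi_j$ is non-negative at one of these two points. That point lies in a member of the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:map}]
Apply Lemma~\ref{lem:half} with $\eta=\min\{1/2,\varepsilon/11\}$, and choose a point $p_a\in O_a$ for each $a\in[q]$. Let $e_1,\dots,e_q$ be the standard basis of $\rr^q$. We take $Y$ to be the cone over the nerve of the family, namely
\[
Y=\bigcup\Big\{\conv\big(\{0\}\cup\{e_a:a\in I\}\big):\ \emptyset\ne I\subset[q],\ \bigcap_{a\in I}O_a\ne\emptyset\Big\}.
\]
Each such $I$ has at most $k$ elements, so $\dim Y\le k$.

To define $g$, put $\rho_a(x)=\dist(x,S^{d-1}\setminus O_a)$ and $\rho=\sum_a\rho_a$. By property (3), we have $\rho(x)+\rho(-x)>0$ for all $x\in S^{d-1}$. Hence
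\[
g(rx)=\frac{r}{\rho(x)+\rho(-x)}\sum_{a=1}^q\rho_a(x)\,e_a,\qquad x\in S^{d-1},\quad 0\le r\le1,
\]
defines a continuous map $D^d\to Y$. For $y\in Y$, write $t(y)=\sum_a y_a\in[0,1]$. By construction,
\begin{equation}\label{eq:sum}
t(g(x))+t(g(-x))=1\qquad\text{for }x\in S^{d-1}.
\end{equation}

To define $h$, consider the continuous map $\Phi:Y\to\rr^d\times\rr$ given by
\[
\Phi(y)=\Big((1-t(y))\sum_{a=1}^q y_ap_a,\ \ 1-2t(y)\Big).
\]
Fix $y\in Y$, write $t=t(y)$, and let $x\in S^{d-1}$ be any point lying in all the sets $O_a$ with $y_a>0$. Such a point exists by the definition of $Y$. Since $\|p_a-x\|<\eta$ for these $a$,
\begin{equation}\label{eq:approx}
\Big\|(1-t)\sum_{a=1}^q y_ap_a-t(1-t)\,x\Big\|\le t(1-t)\,\eta\le\frac{\eta}{4}.
\end{equation}
As $\eta\le 1/2$, the first component of $\Phi(y)$ has norm at least $t(1-t)/2$. This is at least $3/32$ when $1/4\le t\le3/4$. For all other $t$, the last component has absolute value at least $1/2$. So $\|\Phi\|\ge3/32$ on $Y$, and we may set $h=\Phi/\|\Phi\|$.

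Now let $x\in S^{d-1}$ and $t=t(g(x))$. By \eqref{eq:sum} and \eqref{eq:approx}, the vectors $\Phi(g(x))$ and $\Phi(g(-x))$ are within $\eta/4$ of the opposite vectors
\[
\big(t(1-t)x,\ 1-2t\big)\qquad\text{and}\qquad\big(-t(1-t)x,\ 2t-1\big),
\]
respectively. Their sum therefore has norm at most $\eta/2$. For nonzero vectors $u,v$, the triangle inequality gives
\[
\left\|\frac{u}{\|u\|}+\frac{v}{\|v\|}\right\|\le\frac{2\,\|u+v\|}{\|u\|}.
\]
We conclude that $\|h(g(x))+h(g(-x))\|\le\frac{32}{3}\eta<\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first combine Theorem~\ref{thm:map} with Gale's lemma to cover a ball.

\begin{proposition}\label{prop:ball}
Let $d,n$ be positive integers and $N=d+2n$. There is an $n$-fold cover of $D^d$ by relatively open sets $V_1,\dots,V_N$ such that
\begin{enumerate}
\item the closures $\overline{V_1},\dots,\overline{V_N}$ have order at most $n+\lceil d/2\rceil$, and
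\item each set $\overline{V_i}\cap S^{d-1}$ is antipodal-free.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_N\in S^d$ be the points of Theorem~\ref{thm:gale}. The $n$-th largest of the numbers $\langle z,v_i\rangle$ is a positive continuous function of $z\in S^d$. Hence there is $\delta>0$ such that every $z\in S^d$ satisfies $\langle z,v_i\rangle>\delta$ for at least $n$ indices $i$.

Take $Y,g,h$ from Theorem~\ref{thm:map} with $\varepsilon=\delta$. The open sets
\[
W_i=\{y\in Y:\langle h(y),v_i\rangle>\delta\}
\]
form an $n$-fold cover of $Y$. No $W_i$ contains both $g(x)$ and $g(-x)$ for a point $x\in S^{d-1}$. Otherwise $\langle h(g(x))+h(g(-x)),v_i\rangle$ would exceed $2\delta$, although the vector on the left has norm less than $\delta$.

Shrink this cover to $V_1',\dots,V_N'$ by Lemma~\ref{lem:shrink}, and put $V_i=g^{-1}(V_i')$. These sets form an $n$-fold cover of $D^d$. Both required properties follow from the inclusions
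\[
\overline{V_i}\subset g^{-1}\big(\overline{V_i'}\big)\subset g^{-1}(W_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the two inequalities separately.

\textbf{Upper bound.} Identify $D^d$ with the closed southern hemisphere by vertical projection, so that $S^{d-1}$ is the equator. With $N=d+2n$ and the sets of Proposition~\ref{prop:ball}, define
\[
U_i=V_i\cup\{x\in H^+:-x\notin\overline{V_i}\}.
\]

We check that $U_i$ is open. This is clear away from the equator. If $x\in U_i$ is on the equator, then $x\in V_i$, so $-x\notin\overline{V_i}$ by property (2). Thus a small neighborhood of $x$ has its closed southern part inside $V_i$, and its open northern part inside the second set of the union.

Each $U_i$ is antipodal-free. For pairs on the equator this is property (2), and for all other pairs it holds by definition.

Every point of the closed southern hemisphere lies in at least $n$ of the sets $U_i$. By property (1), every point of $H^+$ lies in at least
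\[
N-n-\lceil d/2\rceil=n+\lfloor d/2\rfloor
\]
of them. If $m\le n+\lfloor d/2\rfloor$, we already have an $(n,m)$-fold cover with $d+2n$ members. Otherwise we add $m-n-\lfloor d/2\rfloor$ copies of $H^+$, and obtain one with $\lceil d/2\rceil+n+m$ members.

\textbf{Lower bound.} Consider any $(n,m)$-fold cover of $S^d$ by $N$ antipodal-free open sets. Lemma~\ref{lem:few} gives $N\ge d+2n$. Put $k=N-n-m$. We must show that $k\ge\lceil d/2\rceil$.

If $x$ is in the open southern hemisphere, then $|A(-x)|\ge m$, so $|A(x)|\le N-m=n+k$. The sets that contain a point of the equator also contain all sufficiently close southern points. Hence
\[
n\le|A(x)|\le n+k
\]
on the whole closed southern hemisphere. In particular, $k\ge0$.

If $d\ge2$, we restrict the cover to the equator. Lemma~\ref{lem:window} gives $2k>d-1$, that is, $k\ge\lceil d/2\rceil$.

If $d=1$ and $k=0$, then $A(x)$ has constant size on the closed southern semicircle. Since the sets are open, $A(x)$ is locally constant there, and thus constant. The two ends of the semicircle are antipodal, so this is impossible. Hence $k\ge1$.
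\end{proof}

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Suppose first that $N=d+2n$. By Lemma~\ref{lem:few}, every admissible cover has exactly $N$ members and order at least $n+d$. The hemispheres given by Theorem~\ref{thm:gale} form such a cover. Its order is at most $n+d$, since $|A(x)|\le N-|A(-x)|\le n+d$ for every $x$.

Suppose now that $N>d+2n$. If an $n$-fold cover has order $n+k$, then $2k>d$ by Lemma~\ref{lem:window}, so $k\ge\lfloor d/2\rfloor+1$. For the construction, apply Proposition~\ref{prop:ball} to $D^{d+1}$ and intersect the sets with its boundary $S^d$. This gives an $n$-fold cover by $d+2n+1\le N$ antipodal-free open sets. Its order is at most
\[
n+\lceil(d+1)/2\rceil=n+\lfloor d/2\rfloor+1.\qedhere
\]
\end{proof}

\section{Remarks}\label{sec:remarks}

Theorem~\ref{thm:main} shows how far the earlier bounds were from the truth. Once $m\ge n+\lfloor d/2\rfloor$, the upper bound of Theorem~\ref{thm:bfv} is too large by $\lfloor d/2\rfloor$. In the same range, its lower bound is exact for even $d$ and too small by one for odd $d$.

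\subsection{On the dimensions in Theorem \ref{thm:map}}

Neither dimension can be lowered when $d\ge2$ and $\varepsilon\le2$. In that case the map $F=h\circ g$ satisfies $F(x)\ne F(-x)$ on $S^{d-1}$, so $g(x)\ne g(-x)$ as well. After a fine subdivision of $Y$, these two points always lie in disjoint simplices. Lemma~\ref{lem:hopf} then gives $\dim Y\ge\lceil d/2\rceil$.

Nor can the target $S^d$ be replaced by $S^{d-1}$. Normalizing $F(x)-sF(-x)$ for $0\le s\le1$ would deform $F|_{S^{d-1}}$ to an odd self-map of $S^{d-1}$. This restriction would have odd degree, so it could not extend to the ball.

\subsection{Other group actions}

Lemma~\ref{lem:half} finds a family of small sets that meets every orbit of the antipodal action, with about half the order that a cover by small sets requires. It is natural to ask the same for larger groups.

\begin{problem}
Let a finite group act freely on $S^{d-1}$. What is the least $k$ such that, for every $\eta>0$, some family of open sets of diameter less than $\eta$ and order at most $k$ meets every orbit?
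\end{problem}

\end{document}
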